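\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lyap}{\vec{\lambda}_{\mu}}

\begin{document}

\title{A short proof of the large deviation principle\\ for random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Sert's large deviation principle for the Cartan projection of a Zariski dense random walk on a semisimple linear group. A compactness argument yields a subadditive sequence, and Fekete's lemma then produces the rate function together with its convexity. The same compactness argument shows that the rate function vanishes only at the Lyapunov vector. We use no proximal elements, Schottky semigroups or stationary measures, and Le Page's exponential decay estimate comes out as a corollary.
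\end{abstract}

\section{Large deviation principle for random matrix products}

\subsection{Introduction}

Throughout, $G$ is a connected semisimple linear real algebraic group, such as $\mathrm{SL}(d,\R)$. Given a Borel probability measure $\mu$ on $G$, draw $X_1,X_2,\ldots$ independently with law $\mu$, and put $Y_n=X_n\cdots X_1$ and $Y_0=e$. To measure the size of $Y_n$, fix a Cartan decomposition $G=K\exp(\fa^+)K$, where $\fa^+$ is a closed Weyl chamber in a Cartan subspace $\fa$. The Cartan projection $\kappa(g)$ is the unique element of $\fa^+$ with $g\in K\exp(\kappa(g))K$. For $\mathrm{SL}(d,\R)$, it lists the logarithms of the singular values in decreasing order.

The law of large numbers for $\kappa(Y_n)$ goes back to Furstenberg and Kesten \cite{FKe}. If $\E|\kappa(X_1)|<\infty$, where $|\cdot|$ is any norm on $\fa$, then $\frac1n\kappa(Y_n)$ converges almost surely to a constant $\lyap$, the Lyapunov vector. For the central and local limit theorems, see the book of Benoist and Quint \cite{BQ}.

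We say that $\mu$ is \emph{Zariski dense} if the semigroup generated by its support is Zariski dense in $G$. It has a \emph{finite exponential moment} if $\E e^{t|\kappa(X_1)|}<\infty$ for some $t>0$. Under these two hypotheses, deviations from $\lyap$ are exponentially unlikely.

\begin{theorem}[Le Page \cite{LP}, Benoist--Quint \cite{BQ}]\label{thm:LP}
If $\mu$ is Zariski dense and has a finite exponential moment, then for every $\epsilon>0$,
\[
\limsup_{n\to\infty}\tfrac1n\log\P\big(|\tfrac1n\kappa(Y_n)-\lyap|>\epsilon\big)<0 .
\]
\end{theorem}

We will not assume this result. It follows from what is proved below.

\subsection{Statement of main result}

\begin{definition}
Random variables $Z_n$ in $\fa$ satisfy a large deviation principle (LDP) with rate function $I:\fa\to[0,\infty]$ if $I$ is lower semicontinuous and every Borel set $R\subset\fa$ satisfies
\[
-\inf_{\mathring R}I\le\liminf_{n\to\infty}\tfrac1n\log\P(Z_n\in R)\le\limsup_{n\to\infty}\tfrac1n\log\P(Z_n\in R)\le-\inf_{\overline R}I .
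\]
The function $I$ is called proper if $\{I\le a\}$ is compact for every real $a$.
\end{definition}

Our purpose is to prove the following analogue of Cram\'er's theorem. It was announced by Sert in \cite[Theorem 1.3]{S17} and proved in \cite{S19}.

\begin{theorem}[Sert]\label{thm:main}
Let $\mu$ be a Zariski dense probability measure on $G$ with a finite exponential moment. Then $\frac1n\kappa(Y_n)$ satisfies an LDP with a proper convex rate function $I:\fa\to[0,\infty]$, and $\lyap$ is the only zero of $I$.
\end{theorem}

\begin{remark}
1. For the norm fixed in paragraph \ref{sec:norms}, the proof gives the formula
\[
I(x)=\sup_{L>0}\ \lim_{n\to\infty}-\tfrac1n\log\E\, e^{-L|\kappa(Y_n)-nx|}.
\]
2. No moment condition is needed for the existence of these limits, the convexity of $I$, the lower bound, or the upper bound for bounded $R$. So the weak LDP of \cite{S19} is also recovered.\\[4pt]
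3. A proper function with a unique zero has a positive infimum on every closed set avoiding that zero. Hence Theorem \ref{thm:main} implies Theorem \ref{thm:LP}.
\end{remark}

\subsection{The idea of the proof}

Sert's proof first moves the walk onto quantitatively loxodromic elements, by the theorem of Abels, Margulis and Soifer \cite{AMS}. A pigeonhole argument then moves it into a Schottky semigroup, where $\kappa$ is almost additive by Benoist's estimates \cite{Be}. Convexity takes a further argument, and the uniqueness of the zero is imported from Theorem \ref{thm:LP}.

We rely instead on one observation, Lemma \ref{lem:key}: if a few random steps are inserted between two arbitrary matrices, then with probability bounded below the norm of the product is comparable to the product of the norms. It follows that $-\log\E e^{-L|\kappa(Y_n)-x|}$ is subadditive in the pair $(n,x)$, up to constants. This single inequality gives the existence and the convexity of the rate function (Section \ref{sec:exist}). Applied to a matrix and a vector, the same observation shows that the slowest vector grows as fast as the norm, which locates the zero (Section \ref{sec:zero}). The only results quoted are the law of large numbers that defines $\lyap$ and the classical description of $\kappa$ by operator norms.

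Several of these ideas have earlier sources. Lemma \ref{lem:key} is a probabilistic form of Quint's generic product \cite{Q}, which he used to prove the concavity of the growth indicator. Its proof by irreducibility and compactness is that of Feng's quasi-multiplicativity lemma \cite{Fe}. Zariski connectedness is used to treat several representations at once by Bochi and Morris \cite{BM}, and by Breuillard and Sert \cite{BS}. The subadditive approach to large deviations goes back to Ruelle and Lanford \cite{La}, and the use of concave Lipschitz test functions follows Bryc's method, see \cite[Sections 4.4 and 6.4]{DZ}. Lemma \ref{lem:chernoff} is a standard Chernoff estimate. The conclusion of Lemma \ref{lem:slow} is due to Furstenberg \cite{Fu}, see also \cite{FKi}. It is usually derived from stationary measures and the ergodic theorem, and we have not seen the direct argument given here elsewhere.

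Recently, Corso \cite{Co} developed a large deviation theory for weakly almost additive random walks generated by countable groups, with an application to norms of random matrix products. We have not been able to consult its full text, and we claim no priority for deducing an LDP from a weak form of additivity.

\section{Existence and convexity of the rate function}\label{sec:exist}

\subsection{Cartan projection and norms}\label{sec:norms}

We may assume that $r=\dim\fa\ge1$. We use the following classical fact, see \cite{T} and \cite[Lemmas 6.32 and 6.33]{BQ}. \emph{There are irreducible rational representations $\rho_1,\ldots,\rho_r$ of $G$ on Euclidean spaces $V_1,\ldots,V_r$ whose highest weights $\chi_1,\ldots,\chi_r$ form a basis of $\fa^*$, and such that $\chi_i(\kappa(g))=\log\|\rho_i(g)\|$ for all $g\in G$.} For $\mathrm{SL}(d,\R)$, these are the exterior powers of $\R^d$.

We take $x_i=\chi_i(x)$ as coordinates on $\fa$ and put $|x|=\max_i|x_i|$. Thus
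\[
\kappa(g)=\big(\log\|\rho_1(g)\|,\ldots,\log\|\rho_r(g)\|\big).
\]
Let $N(g)=\max(|\kappa(g)|,|\kappa(g^{-1})|)$. By submultiplicativity of operator norms, for $g,h\in G$ and $v\in V_i\setminus\{0\}$,
\begin{equation}\label{eq:lip}
N(gh)\le N(g)+N(h),\qquad |\kappa(gh)-\kappa(h)|\le N(g),\qquad \Big|\log\frac{\|\rho_i(g)v\|}{\|v\|}\Big|\le N(g).
\end{equation}
Since $\det\rho_i=1$, we have $1\le\|\rho_i(g)^{-1}\|\le\|\rho_i(g)\|^{\dim V_i}$, so $N\le(\max_i\dim V_i)\,|\kappa|$. The moment hypothesis and \eqref{eq:lip} therefore provide $\tau>0$ and $M<\infty$ with
\begin{equation}\label{eq:moment}
\E\, e^{\tau N(Y_n)}\le e^{Mn}\qquad(n\ge0).
\end{equation}

\subsection{The key lemma}

Zariski density enters only through the next statement.

\begin{lemma}\label{lem:key}
There is an integer $\ell\ge1$ such that, for all endomorphisms $A_i,B_i$ of $V_i$ of norm one $(1\le i\le r)$,
\begin{equation}\label{eq:key}
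\sum_{k=1}^{\ell}\P\big(e^{-\ell}<\|A_i\,\rho_i(Y_k)\,B_i\|<e^{\ell}\ \text{ for all } i\big)>\frac1\ell .
\end{equation}
\end{lemma}

\begin{proof}
Fix a tuple $(A_i,B_i)_{i\le r}$. The Zariski open set $O_i=\{g\in G: A_i\rho_i(g)B_i\ne0\}$ is non-empty. Otherwise $\rho_i(G)B_iV_i$ would span a non-zero invariant subspace of $\ker A_i\neq V_i$, against irreducibility. As $G$ is connected, the Zariski open set $O=\bigcap_iO_i$ is also non-empty. So it contains a product of some number $k\ge1$ of elements of the support of $\mu$. Since $O$ is open in the usual topology, $\P(Y_k\in O)>0$. Hence this tuple satisfies \eqref{eq:key} for all large $\ell$.

By Fatou's lemma, the left side of \eqref{eq:key} is lower semicontinuous in the tuple. The tuples satisfying \eqref{eq:key} thus form an open set, and this set increases with $\ell$. These sets cover the compact space of all tuples, so one of them is the whole space.
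\end{proof}

This $\ell$ is fixed from now on. Put $\Delta(g,f,h)=|\kappa(gfh)-\kappa(g)-\kappa(h)|$. Taking $A_i=\rho_i(g)/\|\rho_i(g)\|$ and $B_i=\rho_i(h)/\|\rho_i(h)\|$ in the lemma gives
\begin{equation}\label{eq:glue}
\sum_{k=1}^{\ell}\P\big(\Delta(g,Y_k,h)<\ell\big)>\frac1\ell\qquad(g,h\in G).
\end{equation}

\subsection{Construction of the rate function}

For $L>0$, $n\ge0$ and $x\in\fa$, define
\[
u_n(x)=-\log\E\, e^{-L|\kappa(Y_n)-x|}.
\]
We leave the dependence on $L$ implicit. Each $u_n$ is finite, non-negative and $L$-Lipschitz.

\begin{lemma}\label{lem:sub}
For every $L>0$, the limit $I_L(x)=\lim_{n\to\infty}\frac1nu_n(nx)$ exists for all $x\in\fa$. The function $I_L$ is non-negative, $L$-Lipschitz and convex.
\end{lemma}

\begin{proof}
We first find $C=C(L)\ge0$ such that
\begin{equation}\label{eq:sub}
u_{n+m+\ell}(x+y)\le u_n(x)+u_m(y)+C\qquad(n,m\ge0,\ x,y\in\fa).
\end{equation}
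Given $1\le k\le\ell$, cut $Y_{n+m+\ell}=pgfh$ into four independent blocks of lengths $\ell-k$, $n$, $k$ and $m$. By \eqref{eq:lip},
\[
|\kappa(pgfh)-x-y|\le N(p)+\Delta(g,f,h)+|\kappa(g)-x|+|\kappa(h)-y| .
\]
Let $c=\min_{0\le j<\ell}\E e^{-LN(Y_j)}>0$. Then
\[
e^{-u_{n+m+\ell}(x+y)}\ge c\iint\E\big[e^{-L\Delta(g,Y_k,h)}\big]\,e^{-L|\kappa(g)-x|}\,e^{-L|\kappa(h)-y|}\,d\mu^{*n}(g)\,d\mu^{*m}(h).
\]
Summing over $k$ and using \eqref{eq:glue}, we get
\[
\ell\, e^{-u_{n+m+\ell}(x+y)}\ge c\,\ell^{-1}e^{-L\ell}\,e^{-u_n(x)-u_m(y)},
\]
which is \eqref{eq:sub}.

Now fix $x$ and set $w_n=u_{n-\ell}(nx)+C\ge0$ for $n\ge\ell$. By \eqref{eq:sub}, $w_{n+m}\le w_n+w_m$. So $w_n/n$ has a finite limit, by Fekete's lemma. (For fixed $m\geq\ell$, write $n=qm+j$ with $\ell\le j<\ell+m$ to get $\limsup_n w_n/n\le w_m/m$.) Since $|u_n(nx)-w_{n+\ell}|\le L\ell|x|+C$, the limit $I_L(x)$ exists. It is non-negative and $L$-Lipschitz because every $u_n$ is.

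Finally, \eqref{eq:sub} and the Lipschitz bound give
\[
u_{2n+\ell}\Big((2n+\ell)\frac{x+y}2\Big)\le u_n(nx)+u_n(ny)+C+\frac{L\ell}2|x+y| .
\]
Dividing by $n$ and passing to the limit yields $2I_L(\frac{x+y}2)\le I_L(x)+I_L(y)$. As $I_L$ is continuous, it is convex.
\end{proof}

We define $I=\sup_{L>0}I_L$. As a supremum of continuous convex functions, $I$ is lower semicontinuous and convex. From $|\kappa(Y_n)-nx|\ge n|x|-N(Y_n)$ and \eqref{eq:moment} we get $I(x)\ge I_\tau(x)\ge\tau|x|-M$. Hence $I$ is proper.

\subsection{The large deviation bounds}

For $x\in\fa$ and $\epsilon>0$, let $p_n=\P(|\frac1n\kappa(Y_n)-x|<\epsilon)$. Splitting the expectation that defines $u_n(nx)$ according to this event, we obtain
\begin{equation}\label{eq:ball}
e^{-nL\epsilon}\,p_n\le e^{-u_n(nx)}\le p_n+e^{-nL\epsilon}.
\end{equation}

\emph{Lower bound.} Let $x\in\mathring R$ with $I(x)<\infty$. Choose $\epsilon$ so that the ball $B(x,\epsilon)$ lies in $R$, and then $L$ so that $L\epsilon>I(x)\ge I_L(x)$. The term $e^{-nL\epsilon}$ is then negligible compared with $e^{-u_n(nx)}$. So the second inequality in \eqref{eq:ball} gives $\liminf\frac1n\log p_n\ge-I_L(x)\ge-I(x)$, as required.

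\emph{Upper bound.} Let $a<\inf_{\overline R}I$ be real. For each $x\in\overline R$, choose $L$ and then $\epsilon$ so that $I_L(x)-L\epsilon>a$. By the first inequality in \eqref{eq:ball}, $\frac1n\kappa(Y_n)$ lies in $B(x,\epsilon)$ with probability at most $e^{-an}$ for large $n$. Choose $T>0$ with $\tau T-M>a$. Finitely many of these balls cover the compact set $\overline R\cap\{|x|\le T\}$, and by \eqref{eq:moment},
\[
\P(|\kappa(Y_n)|>nT)\le e^{-(\tau T-M)n}\le e^{-an}.
\]
Therefore $\limsup\frac1n\log\P(\frac1n\kappa(Y_n)\in R)\le-a$. This proves the LDP.

\section{The zero of the rate function}\label{sec:zero}

\subsection{Growth of norms and of vectors}

Fix an index $i$. For $g\in G$ and $v\in V_i$, we write $\|g\|$ and $gv$ for $\|\rho_i(g)\|$ and $\rho_i(g)v$. Define
\[
\lambda=\inf_{n\ge1}\frac1n\,\E\log\|Y_n\|,\qquad
\beta=\sup_{n\ge1}\ \inf_{\|v\|=1}\frac1n\,\E\log\|Y_nv\| .
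\]
By \eqref{eq:lip}, both are at most $\E N(X_1)<\infty$ in absolute value. Chernoff's argument controls deviations above $\lambda$ and below $\beta$, and Lemma \ref{lem:key} will close the gap between them.

\begin{lemma}\label{lem:chernoff}
1. If $b>\lambda$, there are $s>0$ and $m\ge1$ such that $\E\|Y_n\|^s\le e^{sbn}$ for all multiples $n$ of $m$.\\[4pt]
2. If $b<\beta$, there are $s>0$ and $m\ge1$ such that $\E\|Y_nv\|^{-s}\le e^{-sbn}$ for all multiples $n$ of $m$ and all unit vectors $v$.
\end{lemma}

\begin{proof}
Put $\xi=\log\|Y_m\|-bm$ in the first case and $\xi=bm-\log\|Y_mv\|$ in the second. By the definitions of $\lambda$ and $\beta$, we can choose $m$ and $\delta>0$, independent of $v$, such that $\E\xi\le-\delta$. Also $|\xi|\le\eta:=N(Y_m)+|b|m$. Since $e^t\le1+t+t^2e^{|t|}$, for $0<s\le\tau/2$ we have
\[
\E e^{s\xi}\le1-s\delta+s^2\,\E\big[\eta^2e^{\tau\eta/2}\big].
\]
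The last expectation is finite by \eqref{eq:moment}. So $\E e^{s\xi}\le1$ for some $s>0$ independent of $v$, which is the claim for $n=m$.

To pass from $n$ to $n+m$, write $Y_{n+m}=Y'Y_n$, where $Y'$ has the law of $Y_m$ and is independent of $Y_n$. In the first case, use $\|Y_{n+m}\|\le\|Y'\|\,\|Y_n\|$. In the second, condition on $Y_n$ and apply the case $n=m$ to the unit vector $Y_nv/\|Y_nv\|$.
\end{proof}

The idea of the next proof is that the slowest vector grows at rate at most $\beta$ on average and is very rarely slower than $\beta$. It therefore cannot grow at a rate $\lambda>\beta$ with probability bounded below.

\begin{lemma}\label{lem:slow}
We have $\lambda\le\beta$.
\end{lemma}

\begin{proof}
Fix $b<\beta$, take $s$ and $m$ from part 2 of Lemma \ref{lem:chernoff}, and let $n$ be a positive multiple of $m$. By the definition of $\beta$, some unit vector $v$, depending on $n$, satisfies $\E\log\|Y_nv\|\le\beta n+1$. For $0\le k\le\ell$, put
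\[
W_k=\log\|Y_{n+k}v\|-bn .
\]
Then $\E W_0\le(\beta-b)n+1$ and $\E e^{-sW_0}\le1$. The positive part $t^+=\max(t,0)$ satisfies $t^+\le t+e^{-st}/s$, so $\E W_0^+\le(\beta-b)n+1+1/s$. Moreover $\E|W_k-W_0|\le\ell\,\E N(X_1)$ by \eqref{eq:lip}. Hence
\begin{equation}\label{eq:up}
\sum_{k=1}^{\ell}\E W_k^+\le\ell(\beta-b)n+C',
\end{equation}
where $C'$ does not depend on $n$.

For a bound in the other direction, let $g\in G$. Apply Lemma \ref{lem:key} with $A_i=\rho_i(g)/\|g\|$, with $B_i$ the orthogonal projection onto $\R v$, and with identity maps for the other indices. This gives
\[
\sum_{k=1}^{\ell}\P\big(\log\|gY_kv\|>\log\|g\|-\ell\big)>\frac1\ell .
\]
Now $Y_{n+k}=gY_k$, where $g=X_{n+k}\cdots X_{k+1}$ has law $\mu^{*n}$ and is independent of $Y_k$. Integrating over $g$, we obtain
\begin{equation}\label{eq:down}
\sum_{k=1}^{\ell}\E W_k^+\ge\frac1\ell\int\big(\log\|g\|-\ell-bn\big)^+d\mu^{*n}(g)\ge\frac{(\lambda-b)n}{\ell}-1 .
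\end{equation}
Comparing \eqref{eq:up} with \eqref{eq:down} as $n\to\infty$ yields $\lambda-b\le\ell^2(\beta-b)$. Since $\ell$ does not depend on $b$, letting $b$ increase to $\beta$ proves the lemma.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Let $x\in\fa$. If $x_i>\lambda$, choose $b\in(\lambda,x_i)$ and take $s,m$ from part 1 of Lemma \ref{lem:chernoff}. For multiples $n$ of $m$,
\[
\E\, e^{-s|\kappa(Y_n)-nx|}\le e^{-snx_i}\,\E\|Y_n\|^{s}\le e^{-sn(x_i-b)} .
\]
If $x_i<\lambda$, Lemma \ref{lem:slow} allows us to choose $b\in(x_i,\beta)$, and we take $s,m$ from part 2 of Lemma \ref{lem:chernoff}. For multiples $n$ of $m$ and any unit vector $v$,
\[
\E\, e^{-s|\kappa(Y_n)-nx|}\le e^{snx_i}\,\E\|Y_nv\|^{-s}\le e^{-sn(b-x_i)} .
\]
In both cases $I(x)\ge I_s(x)\geq s|x_i-b|>0$. So the $i$-th coordinate of any zero of $I$ equals $\lambda$. As $i$ was arbitrary, $I$ has at most one zero.

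Finally, take $x=\lyap$ in \eqref{eq:ball}. The law of large numbers gives $p_n\to1$, so $I_L(\lyap)\le L\epsilon$ for all $L,\epsilon>0$. Hence $I(\lyap)=0$, and the theorem is proved. \qed

\end{document}
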